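# Disappearance of quasi-fermions in the strongly coupled plasma to all orders in the vertex corrections

Claude

*Autonomous unpublished manuscript*

## Abstract

Harada and Yoshimoto found numerically, in the ladder approximation with a cutoff, that the Landau damping of the gauge boson removes the quasi-fermion peaks at strong coupling. We prove such a disappearance with all vertex corrections included and with no cutoff. The gauge boson is treated as a classical Gaussian field whose spectrum contains the Landau cut of the hard thermal loop (HTL) propagator. The fermion may carry a mass, or its full HTL self-energy and vertices. At every coupling, temperature and momentum, the retarded propagator obeys $\|S(t,\mathbf p)\|\le \exp[-\gamma(t-\pi/m_g)]$, where $\gamma=g^2T/8\pi$ and $m_g$ is the thermal mass of the gauge boson. The rate $\gamma$ is optimal, since it is attained by an infinitely heavy fermion at rest. As $g\to\infty$, the spectral function converges uniformly to an explicit profile with width of order $g^{3/2}T$, and it becomes flat on the scale $gT$ of the quasi-fermions.

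## 1. Introduction

A light fermion in a weakly coupled gauge plasma has two modes, the normal quasi-fermion and the plasmino. In the HTL approximation both are undamped and have the mass $M=gT/\sqrt8$ [1]. The matter produced at RHIC appears to be strongly coupled [2], which raises the question of whether these modes survive when $g$ is large.

Much of the work on this question uses the Schwinger-Dyson equation (SDE). With the tree gauge boson propagator, the ladder SDE gives peaks that broaden but persist [3]. Harada and Yoshimoto [4] used the HTL propagator instead. They found no clear peak at $g=3$, traced this to the Landau damping, and argued qualitatively that vertex corrections would not bring the peaks back. Nakkagawa, Yokota and Yoshida [5] later obtained a vanishing thermal mass and a single broad peak at strong coupling. Spectra have also been extracted from Euclidean SDEs [6] and from the lattice [7]. These results are numerical, and the SDE studies use bare or modelled vertices.

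Analytic results concern weak coupling. Pisarski [8] found the leading-order damping rate $g^2T/8\pi$ for a heavy fermion at rest. Blaizot and Iancu [9] summed the leading infrared terms in the Bloch-Nordsieck approximation and obtained the decay $\exp[-(g^2T/4\pi)\,t\ln\omega_pt]$ for a fast fermion, where $\omega_p$ is the plasma frequency. Without that approximation, the Dirac equation in a fluctuating classical gauge field has been solved by simulation [10]. We know of no lower bound on the damping that holds at all couplings and momenta with the vertex corrections included.

Here we derive such a bound for a classical Gaussian gauge field, and we also find the exact spectrum at strong coupling. The main observation is that the Landau cut contains, up to a gauge term, an isotropic superposition of light-like white noises. Causality makes their effect on the fermion exactly computable in any background.

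Several ideas are borrowed. Exact damping by noise that is white in time is a classical result [11], and propagation through light-like shock waves is standard in high-energy QCD [12]. Light-cone sum rules for HTL propagators were developed in Ref. [13]. We also use the Landau-Khalatnikov-Fradkin transformation [14] and a complex shift in the manner of McBryan and Spencer [15].

Section 2 defines the propagator and relates it to the ladder SDE. Section 3 states and proves the results, and section 4 discusses their scope. The appendices treat the convergence of the diagrammatic series, the estimates on the HTL self-energy, and the gauge dependence.

## 2. The fermion propagator at finite $T$

Let $\Psi(t,\mathbf r)$ take values in a Hilbert space of internal states and obey

$$
i\partial_t\Psi=\left[\mathbf V\cdot\boldsymbol\pi+gA^0+\mathcal M\right]\Psi,\qquad \boldsymbol\pi=-i\nabla-g\mathbf A. \tag{2.1}
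$$

Here $V_i$ and $\mathcal M$ are bounded Hermitian operators on the internal space. We assume only that nothing travels faster than light, that is, $\|\mathbf n\cdot\mathbf V\|\le1$ for every unit vector $\mathbf n$.

Equation (2.1) includes the Dirac fermion of any mass, with $\mathbf V=\boldsymbol\alpha$, and the infinitely heavy static fermion, with $\mathbf V=\mathcal M=0$. It also includes the HTL fermion, written in local form [16] with one auxiliary spinor $\lambda_{\mathbf v}$ for each unit vector $\mathbf v$:

$$
\begin{aligned}
i\partial_t\psi&=(\boldsymbol\alpha\cdot\boldsymbol\pi+gA^0)\psi+\sqrt2M\int\frac{d\Omega_{\mathbf v}}{4\pi}P_{\mathbf v}\lambda_{\mathbf v},\\
i\partial_t\lambda_{\mathbf v}&=(\mathbf v\cdot\boldsymbol\pi+gA^0)\lambda_{\mathbf v}+\sqrt2M\,P_{\mathbf v}\psi ,
\end{aligned} \tag{2.2}
$$

where $P_{\mathbf v}=(1-\boldsymbol\alpha\cdot\mathbf v)/2$. Eliminating $\lambda_{\mathbf v}$ gives the HTL self-energy and all HTL vertices with two fermion legs. For $A=0$, Eq. (2.2) has the sharp quasi-fermion and plasmino poles.

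The gauge field is a real, centered, stationary Gaussian field with

$$
\langle A^\mu(t,\mathbf r)A^\nu(0,\mathbf 0)\rangle=\int_q e^{-iq_0t+i\mathbf q\cdot\mathbf r}\,C^{\mu\nu}(q),\qquad \int_q\equiv\int\frac{d^4q}{(2\pi)^4}. \tag{2.3}
$$

We write $q=|\mathbf q|$, $q^\mu=(q_0,\mathbf q)$, $x=q_0/q$, $k^2=q^2-q_0^2$ and $m_D^2=2m_g^2$. For $|x|<1$ the HTL self-energies are

$$
\Pi_L=m_D^2(1-x^2)Q,\qquad \Pi_T=\frac{m_D^2-\Pi_L}{2},\qquad Q=1-x\,\mathrm{artanh}\,x+\frac{i\pi x}{2}. \tag{2.4}
$$

In the Coulomb gauge, the continuum parts $\beta_{L,T}$ of the HTL spectral functions [1, 4] give the correlator $C_{\rm cut}^{\mu\nu}=C_L\,\delta^{\mu0}\delta^{\nu0}+C_TP_T^{\mu\nu}$. Here $P_T$ is the transverse projector and $C_{L,T}=2\pi(T/q_0)\beta_{L,T}$, so that

$$
C_L=\frac{\pi Tm_D^2}{q}\frac{(1-x^2)^2}{|k^2+\Pi_L|^2},\qquad
C_T=\frac{\pi Tm_D^2}{2q}\frac{1-x^2}{|k^2+\Pi_T|^2} \tag{2.5}
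$$

for $|x|<1$, and both vanish otherwise. This field has a finite variance without any cutoff (appendix B).

Our assumption on $C$, regarded as a matrix-valued measure, is

$$
C\ge C_{\rm cut},\qquad \langle (A^\mu)^2\rangle<\infty . \tag{2.6}
$$

The excess $C-C_{\rm cut}$ is arbitrary. It may contain the plasmon poles, and the extra noise obtained when $T/q_0$ is replaced by $\frac12\coth(q_0/2T)$, cut off in any way. None of our bounds depends on it. The parameters $g,T,m_g>0$ are treated as independent unless stated otherwise.

Let $U(t,s)$ be the unitary evolution operator of Eq. (2.1). In a classical field this is the retarded fermion propagator, whatever the fermion occupation numbers. Its average

$$
S_C(t)=\langle U(t,0)\rangle \tag{2.7}
$$

is the sum of all diagrams with one fermion line, crossed or not. The sum converges absolutely for all $g$ (appendix A). It acts as a matrix $S(t,\mathbf p)$ in momentum space, and $\|S_C(t)\|=\sup_{\mathbf p}\|S(t,\mathbf p)\|\le1$. We define

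$$
G_R(p_0,\mathbf p)=-i\int_0^\infty dt\,e^{ip_0t}S(t,\mathbf p),\qquad
\rho_+=-\frac1\pi\,\mathrm{Im}\,\langle e_+,G_R\,e_+\rangle , \tag{2.8}
$$

where $e_+$ is the normalized positive-energy spinor of $\psi$. The function $\rho_+$ is non-negative and has unit integral over $p_0$.

For the massless Dirac fermion, the uncrossed diagrams sum to the ladder SDE of Ref. [4] with one change. The statistical factor in that equation is

$$
1-f(k_0)+n(q_0)=\tfrac12\coth\frac{q_0}{2T}+\tfrac12\tanh\frac{k_0}{2T},
$$

where $k_0$ is the energy of the internal fermion. A classical field does not generate the second term. We retain its hard part through $M$ in Eq. (2.2) and omit the rest. This is the usual approximation for soft exchange [8, 9].

Two properties of Eq. (2.1) will be needed. The first is gauge covariance. Apply a gauge transformation by an independent Gaussian field $\chi$, with covariance $\phi(t,\mathbf r)$ and spectrum $\hat\phi\ge0$, where $\chi$ and its gradient have finite variance. This adds $q^\mu q^\nu\hat\phi$ to $C$ and multiplies the kernel of $S_C(t)$ by $\exp\{-g^2[\phi(0)-\phi(t,\mathbf r-\mathbf r')]\}$ [14].

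Multiplication of the kernel by $\phi(t,\mathbf r-\mathbf r')$ is a convolution in $\mathbf p$ with a measure of total variation at most $\phi(0)$. Expanding the inverse exponential factor therefore gives

$$
\|S_C(t)\|\le e^{2g^2\phi(0)}\,\|S_{C+qq\hat\phi}(t)\|. \tag{2.9}
$$

The second property is charge conservation. For two solutions $\Phi,\Psi$ and a bounded Lipschitz function $F(s,\mathbf r)$,

$$
\frac{d}{ds}\langle\Phi,F\Psi\rangle=\langle\Phi,(\partial_sF+\mathbf V\cdot\nabla F)\Psi\rangle. \tag{2.10}
$$

Fix a unit vector $\mathbf n$ and put $r^-=s-\mathbf n\cdot\mathbf r$ and $j=1-\mathbf n\cdot\mathbf V$, so that $0\le j\le2$. For $F=F(r^-)$ the operator on the right of Eq. (2.10) is $F'j$. Taking $\Phi=\Psi$ and $F$ monotone yields two facts:

* *Causality.* A solution supported in $r^-\ge z$ at one time remains supported there at later times.
* *Flux bound.* If $\Theta_z$ is the characteristic function of $z\le r^-<z+\epsilon$, then

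$$
\int ds\,\|j^{1/2}\Theta_z(s)\Psi(s)\|^2\le\epsilon\,\|\Psi\|^2 . \tag{2.11}
$$

## 3. Analytical results

Throughout this section we assume Eq. (2.6) and put

$$
\gamma=\frac{g^2T}{8\pi},\qquad \Omega=g\sqrt{Tm_g}.
$$

**Result 1.** For every fermion of the form (2.1), all $t\ge0$ and all $\mathbf p$,

$$
\|S(t,\mathbf p)\|\le\exp\left[-\gamma\left(t-\frac{\pi}{m_g}\right)\right]. \tag{3.1}
$$

Hence $G_R$ is analytic for $\mathrm{Im}\,p_0>-\gamma$. Every pole and every branch point lies at least $\gamma$ below the real axis. No larger rate is valid for the whole class (2.1).

**Result 2.** There is a numerical constant $c_1$ such that, for all $p_0$ and $\mathbf p$,

$$
\rho_+(p_0,\mathbf p)\le\frac{8}{g^2T}+\min\left\{\frac1{m_g},\ \frac{c_1}{\Omega}\right\}. \tag{3.2}
$$

**Result 3.** Take the HTL fermion or the massless Dirac fermion, with $C=C_{\rm cut}$. Let $g\to\infty$ with $m_g=gT/\sqrt6$ and $M,|\mathbf p|=O(gT)$. Then, uniformly in $\nu\in\mathbb R$,

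$$
\Omega\,\rho_+(\Omega\nu,\mathbf p)\ \longrightarrow\
\frac{e^{-\nu^2/2b^2}}{\sqrt{2\pi}\,b}\left[\frac{b_L^2}{b^2}+\frac{b_T^2}{b^2}\frac{\nu^2}{b^2}\right],\qquad b^2=b_L^2+b_T^2, \tag{3.3}
$$

where the positive pure numbers $b_L,b_T$ are defined by

$$
b_L^2=\frac{1}{Tm_g}\int_qC_L,\qquad b_T^2=\frac{2}{3Tm_g}\int_qC_T .
$$

In this limit $\Omega\propto g^{3/2}T$, so the limit (3.3) implies, for every fixed $L$,

$$
\sup_{|p_0|\le LgT}\left|\frac{\rho_+(p_0,\mathbf p)}{\rho_+(0,\mathbf p)}-1\right|\to0 . \tag{3.4}
$$

The spectrum thus becomes flat throughout the region that held the quasi-fermion and the plasmino, and the weight of this region falls as $g^{-1/2}$. The profile (3.3) may have broad maxima at $|p_0|\sim\Omega$, but their widths are also of order $\Omega$.

### The light-like noise contained in the Landau cut

We begin with Result 1. Put

$$
h(k)=\frac{Tm_D^2}{(k^2+m_D^2)^2},\qquad \frac{g^2}{2}\int\frac{d^2k}{(2\pi)^2}\,h(k)=\gamma . \tag{3.5}
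$$

Introduce auxiliary parameters $\epsilon$ and $K$, and let $\delta_\epsilon(z)=\epsilon^{-1}\max(1-|z|/\epsilon,\,0)$. Consider the covariance

$$
N^{\mu\nu}(t,\mathbf r)=\int\frac{d\Omega_{\mathbf n}}{4\pi}\int_{\mathbf k\perp\mathbf n,\ k<K}\frac{d^2k}{(2\pi)^2}\,h(k)\,n^\mu n^\nu\,\delta_\epsilon(t-\mathbf n\cdot\mathbf r)\,e^{i\mathbf k\cdot\mathbf r}, \tag{3.6}
$$

where $n^\mu=(1,\mathbf n)$. It describes random plane fronts moving at the speed of light in all directions.

Its Fourier modes have $\mathbf q=q_0\mathbf n+\mathbf k$, so $k^2=q^2-q_0^2$ as before. The angular integral of $2\pi\delta(q_0-\mathbf n\cdot\mathbf q)\,n^\mu n^\nu$ gives, for $|x|<1$,

$$
N^{\mu\nu}(q)=\kappa\,\frac{\pi h(k)}{q}\left[\ell^\mu\ell^\nu+\frac{1-x^2}{2}P_T^{\mu\nu}\right], \tag{3.7}
$$

where

$$
\ell^\mu=(1,x\hat{\mathbf q})=(1-x^2)\delta^{\mu0}+x\frac{q^\mu}{q},\qquad
\kappa=\theta(K-k)\frac{\sin^2(\epsilon q_0/2)}{(\epsilon q_0/2)^2}\in[0,1].
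$$

We compare Eq. (3.7) with Eq. (2.5). Appendix B shows that

$$
|\Pi_L|^2\le m_D^4(1-x^2),\qquad \mathrm{Re}\,\Pi_L\le m_D^2(1-x^2). \tag{3.8}
$$

In particular $|\Pi_T|\le m_D^2$, so the transverse part of $N$ is at most $C_TP_T$.

For the longitudinal part, define $\vartheta=|k^2+\Pi_L|^2/(k^2+m_D^2)^2$. By Eq. (3.8),

$$
1-\vartheta=\frac{2k^2(m_D^2-\mathrm{Re}\,\Pi_L)+m_D^4-|\Pi_L|^2}{(k^2+m_D^2)^2}\ge\frac{x^2m_D^2(2k^2+m_D^2)}{(k^2+m_D^2)^2}.
$$

Apply $|a+a'|^2\le|a|^2/\vartheta+|a'|^2/(1-\vartheta)$ to the two terms of $\ell^\mu$. This gives the matrix inequality

$$
\frac{\pi h}{q}\,\ell^\mu\ell^\nu\le C_L\,\delta^{\mu0}\delta^{\nu0}+\frac{\pi T}{q^3(2k^2+m_D^2)}\,q^\mu q^\nu .
$$

We conclude that

$$
C'\equiv C+qq\hat\phi-N\ge0,\qquad \hat\phi=\kappa\,\frac{\pi T\,\theta(1-x^2)}{q^3(2k^2+m_D^2)}. \tag{3.9}
$$

The factor $\kappa$ makes both $N$ and $qq\hat\phi$ integrable, so $C'$ is a covariance with finite variance. Moreover, uniformly in $\epsilon$ and $K$,

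$$
\phi(0)\le\frac{T}{4\pi^2}\int_{-1}^1dx\int_0^\infty\frac{dq}{2q^2(1-x^2)+m_D^2}=\frac{T}{16m_g}. \tag{3.10}
$$

### A sum rule in an arbitrary background

Fix any smooth bounded field $A$. Inserting one line $N$ into the propagator in this field gives the operator $-\mathcal I$, where

$$
\mathcal I=g^2\int\frac{d\Omega_{\mathbf n}}{4\pi}\int_{k<K}\frac{d^2k}{(2\pi)^2}\,h(k)\,I_{\mathbf n,\mathbf k},
$$

$$
I_{\mathbf n,\mathbf k}=\frac1{\epsilon^2}\int dz\int_0^tds\int_0^sds'\;U(t,s)\,j\Theta_z(s)e^{i\mathbf k\cdot\mathbf r}\,U(s,s')\,j\Theta_z(s')e^{-i\mathbf k\cdot\mathbf r}\,U(s',0). \tag{3.11}
$$

Here we used $\delta_\epsilon(r^--r'^-)=\epsilon^{-2}\int dz\,\Theta_z\Theta_z'$, with $\Theta_z'$ evaluated at $r'^-$. We claim that, for every $A$,

$$
\left\|I_{\mathbf n,\mathbf k}-\frac12\int_0^tds\,U(t,s)\,j\,U(s,0)\right\|\le\sqrt{\epsilon t}\,(1+kt). \tag{3.12}
$$

To prove this, let $R_z$ be the function of $r^-$ that is $0$ below $z$, is $1$ above $z+\epsilon$, and is linear in between. Equation (2.10) with $F=R_ze^{-i\mathbf k\cdot\mathbf r}$ performs the $s'$ integral:

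$$
\begin{aligned}
\frac1\epsilon\int_0^sds'\,U(s,s')\,j\Theta_z(s')e^{-i\mathbf k\cdot\mathbf r}\Psi(s')
={}&R_z(s)e^{-i\mathbf k\cdot\mathbf r}\Psi(s)-U(s,0)R_z(0)e^{-i\mathbf k\cdot\mathbf r}\Psi(0)\\
&+i\int_0^sds'\,U(s,s')R_z(s')\,(\mathbf k\cdot\mathbf V)e^{-i\mathbf k\cdot\mathbf r}\Psi(s').
\end{aligned} \tag{3.13}
$$

Insert this into Eq. (3.11). Since $\epsilon^{-1}\int dz\,\Theta_zR_z=1/2$, the first term gives exactly the main term of Eq. (3.12).

In the other two terms, causality gives $\Theta_z(s)U(s,s')R_z(s')=\Theta_z(s)U(s,s')\Theta_z(s')R_z(s')$, because the part with $r^-\ge z+\epsilon$ never returns. Pair these terms with a final state $\Phi$, and put $\Phi(s)=U(s,t)\Phi$. For each fixed $s'$ they have the form

$$
E=\frac1\epsilon\int dz\int_{s'}^tds\,\left\langle j^{1/2}\Theta_z(s)e^{-i\mathbf k\cdot\mathbf r}\Phi(s),\ j^{1/2}\Theta_z(s)U(s,s')\,\Xi_z\right\rangle ,
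$$

with $\Xi_z=\Theta_z(s')R_z(s')\Xi$. In the second term of Eq. (3.13), $s'=0$ and $\|\Xi\|=\|\Psi\|$. In the third, $\|\Xi\|\le k\|\Psi\|$ and $s'$ is integrated over $[0,t]$.

Apply the Cauchy-Schwarz inequality in $(z,s)$. The square of the left factor is at most $2\epsilon t\|\Phi\|^2$, because $\int dz\,\Theta_z=\epsilon$ and $j\le2$. By Eq. (2.11), the square of the right factor is at most $\epsilon\int dz\,\|\Xi_z\|^2=\epsilon^2\|\Xi\|^2/3$. Hence $|E|\le\sqrt{\epsilon t}\,\|\Phi\|\,\|\Xi\|$, which proves Eq. (3.12).

The angular average of $j$ is $1$. Integrating Eq. (3.12) over $\mathbf n$ and $\mathbf k$ therefore gives the sum rule

$$
\|\mathcal I-\gamma_K\,t\,U(t,0)\|\le\Delta,\qquad
\Delta=g^2\sqrt{\epsilon t}\int\frac{d^2k}{(2\pi)^2}\,h(k)(1+kt)<\infty , \tag{3.14}
$$

where $\gamma_K$ is the integral (3.5) restricted to $k<K$. Neither $\gamma_K$ nor $\Delta$ depends on the background.

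### Summation to all orders

Put $S_\lambda=S_{C'+\lambda N}(t)$ for $0\le\lambda\le1$. Differentiating the series for $S_\lambda$ singles out one line $N$ in all possible ways. Thus $dS_\lambda/d\lambda=-\langle\mathcal I\rangle$, where the background has covariance $C'+\lambda N$. By appendix A we may average Eq. (3.14), which gives

$$
\left\|\frac{dS_\lambda}{d\lambda}+\gamma_Kt\,S_\lambda\right\|\le\Delta,\qquad\text{and hence}\qquad\|S_1-e^{-\gamma_Kt}S_0\|\le\Delta .
$$

Now $\|S_0\|\le1$, and $S_1=S_{C+qq\hat\phi}(t)$. Equations (2.9) and (3.10) yield

$$
\|S_C(t)\|\le e^{g^2T/8m_g}\left(e^{-\gamma_Kt}+\Delta\right).
$$

The left-hand side does not depend on $\epsilon$ or $K$. Letting $\epsilon\to0$ and $K\to\infty$ proves Eq. (3.1), since $g^2T/8m_g=\pi\gamma/m_g$.

### Optimality and the role of the Landau damping

For the static fermion the series exponentiates:

$$
S(t)=\exp\left[-g^2\int_qC^{00}(q)\,\frac{1-\cos q_0t}{q_0^2}\right]. \tag{3.15}
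$$

Take $C=C_{\rm cut}$. The function $\int d^3q\,C_L$ is integrable in $q_0$ and continuous at $q_0=0$ (appendix B). Therefore

$$
\lim_{t\to\infty}\frac{-\ln S(t)}{t}=\frac{g^2}{2}\int\frac{d^3q}{(2\pi)^3}\frac{\pi Tm_D^2}{q(q^2+m_D^2)^2}=\gamma .
$$

This is Pisarski's rate [8], and it completes the proof of Result 1.

Suppose instead that the cut is removed and only the poles are kept, as for the "HTL pole" gauge boson of Ref. [4]. Then $|q_0|\ge\omega_p$, and Eq. (3.15) gives $S(t)\ge\exp[-2g^2\langle(A^0)^2\rangle/\omega_p^2]$ at all times. A delta-function peak survives at every coupling. The Landau damping is therefore indispensable for Result 1.

### Short times and the strong coupling limit

Equation (3.1) gives no information for $t<\pi/m_g$. For these times we prove that

$$
\|S_C(t)\|\le\left(2+\frac{2t}{\tau}\right)^{3/2}e^{-c_2\gamma m_g\tau^2},\qquad \tau=\min(t,1/m_g),\quad c_2=e^{-13}. \tag{3.16}
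$$

We make no attempt to optimize $c_2$.

Put $u=\sqrt3/2$. For $|x|\le u$, Eq. (3.8) gives $|Q|\le2$, so that

$$
C_L=\frac{\pi Tm_D^2}{q\,|q^2+m_D^2Q|^2}\ \ge\ \tilde C\equiv\frac{\pi Tm_D^2\,\theta(u-|x|)}{q\,(q^2+4m_g^2)^2}.
$$

Use $(\pi/uq)\,\theta(u-|x|)=\int(d\Omega_{\mathbf n}/4\pi)\,2\pi\delta(q_0-u\,\mathbf n\cdot\mathbf q)$. The Fourier transform of $\tilde C$ is then $\sigma a(s,\mathbf r)$, with

$$
\sigma=\frac{uTm_g}{8\pi},\qquad a(s,\mathbf r)=\int\frac{d\Omega_{\mathbf n}}{4\pi}\,e^{-2m_g|\mathbf r-us\mathbf n|}>0 .
$$

Split off from $A^0$ an independent component with spectrum $\tilde C$, and let $\xi$ be its value at the origin. Then $A^0=\xi a+A'^0$, where $\xi$ is Gaussian with variance $\sigma$ and is independent of the rest of the field. The evolution $U_\xi$ is entire in $\xi$ and bounded on horizontal strips. Shifting the contour of the $\xi$ integral gives, for $\zeta>0$,

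$$
\langle U_\xi\rangle=e^{\zeta^2/2\sigma}\left\langle e^{i\zeta\xi/\sigma}\,U_{\xi-i\zeta}\right\rangle . \tag{3.17}
$$

The shifted evolution is still causal, and it obeys $d\|\Psi\|^2/ds=-2g\zeta\langle\Psi,a\Psi\rangle\le0$.

Let $\Psi(0)$ be supported in a cube of side $\tau$ centered at the origin. For $s\le\tau$ the solution lies in $|\mathbf r|\le2\tau$, where $a\ge e^{-6}$. Thus $\|\Psi(t)\|\le\exp(-g\zeta e^{-6}\tau)\|\Psi(0)\|$. Choosing $\zeta=g\sigma e^{-6}\tau$ in Eq. (3.17), we find

$$
\|S_C(t)\Psi(0)\|\le\exp\left(-\tfrac12e^{-12}g^2\sigma\tau^2\right)\|\Psi(0)\|\le e^{-c_2\gamma m_g\tau^2}\|\Psi(0)\| .
$$

By translation invariance this holds for every such cube. Decompose a general state over a lattice of cubes. At time $t$, each point is reached from at most $(2+2t/\tau)^3$ of them. The Cauchy-Schwarz inequality then gives Eq. (3.16).

Result 2 follows from $\rho_+\le\pi^{-1}\int_0^\infty dt\,\|S_C(t)\|$. By Eq. (3.1), the times $t\ge\pi/m_g$ contribute at most $1/\pi\gamma=8/g^2T$. Earlier times contribute at most $1/m_g$, because $\|S_C\|\le1$. Alternatively, Eq. (3.16) gives

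$$
\int_0^{\pi/m_g}dt\,\|S_C(t)\|\le8\int_0^\infty dt\,e^{-c_2\gamma m_gt^2}+\frac{\pi(2+2\pi)^{3/2}}{m_g}\,e^{-c_2\gamma/m_g}. \tag{3.18}
$$

Since $e^{-y}\le y^{-1/2}$ and $\gamma m_g=\Omega^2/8\pi$, both terms are at most a constant times $1/\Omega$. This proves Eq. (3.2).

For Result 3, measure time in units of $1/\Omega$. The measure $g^2C_{\rm cut}\,d^4q/\Omega^2$ is a fixed finite measure in the variable $q^\mu/m_g$, and the ratios $m_g/\Omega$, $M/\Omega$ and $|\mathbf p|/\Omega$ tend to zero. By the continuity shown in appendix A, $S(s/\Omega,\mathbf p)$ converges for each $s$ to the propagator in a constant Gaussian field.

In this limit $\psi$ decouples from $\lambda_{\mathbf v}$. The rescaled field $gA^0/\Omega$ has variance $b_L^2$, and each component of $g\mathbf A/\Omega$ has variance $b_T^2$. Averaging $\exp[-isg(A^0-\boldsymbol\alpha\cdot\mathbf A)/\Omega]$ gives

$$
\langle e_+,S(s/\Omega,\mathbf p)\,e_+\rangle\ \longrightarrow\ e^{-b_L^2s^2/2}\,(1-b_T^2s^2)\,e^{-b_T^2s^2/2}. \tag{3.19}
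$$

The magnetic factor is the Gaussian average familiar from the Kubo-Toyabe theory of spin relaxation [17].

For $t\le1/m_g$, Eq. (3.16) supplies the integrable majorant $8e^{-c_2s^2/8\pi}$. By Eqs. (3.1) and (3.16), later times contribute at most

$$
\frac{\pi(2+2\pi)^{3/2}\,\Omega}{m_g}\,e^{-c_2\gamma/m_g}+\frac{\Omega}{\gamma}
$$

to the integral over $s$. This tends to zero, because $\gamma/m_g\propto g$ and $\Omega/\gamma\propto g^{-1/2}$. The convergence (3.19) therefore holds in $L^1(ds)$, and its Fourier transform is the uniform limit (3.3).

The same proof applies if an excess $C-C_{\rm cut}$ with variance $o(Tm_g)$ is present. Equation (3.3) also shows that the order $1/\Omega$ in Eq. (3.2) cannot be improved at strong coupling.

## 4. Summary and discussion

We have bounded the retarded propagator of a fermion in a Gaussian gauge field with HTL Landau damping, keeping all vertex corrections. Whatever its mass, its momentum or the coupling, the fermion is damped at late times at least as fast as a static heavy fermion. At strong coupling its weight spreads over a range of order $g^{3/2}T$, and the quasi-fermion and plasmino peaks are erased. In this setting, the expectation of Ref. [4] that vertex corrections do not restore the peaks is correct.

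Three points limit the scope of these results.

First, the gauge field is classical. The omitted part of $\frac12\tanh(k_0/2T)$ is small relative to $T/q_0$ when $|q_0|\ll T$. For $m_g\gtrsim T$ its omission is a model assumption, as is the use of the HTL propagator itself. Our results are exact for the model of section 2. They are not theorems about the truncated equation of Ref. [4], or about full QED.

Second, the rate $\gamma$ is optimal over all fermions, but need not be optimal for a given one. A fast fermion at weak coupling is expected to decay faster by a logarithm [9]. At $g=3$, Eq. (3.1) says that every pole has a full width of at least $2\gamma\simeq0.72\,T$, to be compared with $M\simeq1.06\,T$. This alone does not reproduce the numerical finding of Ref. [4] at that coupling. The guaranteed full width exceeds $M$ for $g>\sqrt2\,\pi\simeq4.4$.

Third, the gauge field is Gaussian and Abelian. Corrections to its propagator are allowed: if they leave $C\ge\lambda C_{\rm cut}$ for some $\lambda>0$, then Eq. (3.1) holds with $\lambda\gamma$ in place of $\gamma$. Gluon self-interactions are not covered, and Eq. (2.9) has no direct non-Abelian analogue. Whether the heavy-quark rate also bounds the damping of light quarks in QCD remains open.

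## Appendix A. Convergence of the diagrammatic series

Expand $U$ in its Dyson series and contract the fields by Wick's theorem. Let $|C|=\sum_{\mu\nu}\int_q|C^{\mu\nu}|$, which is finite by Eq. (2.6). There are $(2l-1)!!$ diagrams with $l$ boson lines, and the ordered time integrals give at most $t^{2l}/(2l)!$. Their sum is therefore bounded by $(g^2|C|t^2/2)^l/l!$. The series converges absolutely, and we take it as the definition of $S_C$.

Each diagram is the integral of a bounded continuous function of the boson momenta, and it is continuous in $\mathbf p$ and $\mathcal M$. Hence $S(t,\mathbf p)$ is jointly continuous in $\mathbf p$, in $\mathcal M$, and under weak convergence of $C$. The same holds for the series for $\langle\mathcal I\rangle$.

Any $C$ is a weak limit of positive measures supported on finitely many momenta. For such a measure, $A$ is a finite sum of plane waves with Gaussian amplitudes. It is smooth and bounded, and the series equals the average of the unitary operators $U$. Consequently, a norm inequality valid for every smooth bounded $A$ passes to the average for every $C$. This justifies $\|S_C\|\le1$ and the averaging of Eq. (3.14).

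Equations (2.9) and (3.17) are likewise applied to these approximations before the limit is taken. For Eq. (3.17), note that $a$ is approximated uniformly on the bounded region reached by the solution, so its positivity and its lower bound there carry over.

Finally, $S_C(t-t')=\langle U(t,0)U(t',0)^\dagger\rangle$ is a positive-definite kernel. By Bochner's theorem, $\rho_+$ is non-negative and has unit integral.

## Appendix B. Estimates on the HTL self-energy

Put $y=x^2$ and $w=x\,\mathrm{artanh}\,x$, so that $|Q|^2=(1-w)^2+\pi^2y/4$. For $\theta\ge0$ we have $\tanh\theta\le\theta\le\sinh\theta$, which gives

$$
y\le w\le\frac{y}{\sqrt{1-y}} .
$$

The second inequality in Eq. (3.8) follows from $w\ge0$. The first is equivalent to $(1-y)|Q|^2\le1$, and we prove it in two cases.

If $w\le1$, then $|Q|^2\le(1-y)^2+3y=1+y+y^2$. Hence $(1-y)|Q|^2\le1-y^3\le1$.

If $w>1$, then $0<\sqrt{1-y}\,(w-1)\le y-\sqrt{1-y}\le2y-1$. Hence $(1-y)|Q|^2\le(2y-1)^2+4y(1-y)=1$.

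Next we check that $C_{\rm cut}$ has finite variance. The sum rules for the full HTL spectral functions [8] state that $\int dq_0\,\rho_T/q_0=1/q^2$ and $\int dq_0\,\rho_L/q_0=1/q^2-1/(q^2+m_D^2)$. Dropping the positive pole terms gives

$$
\int\frac{dq_0}{2\pi}C_L\le\frac{Tm_D^2}{q^2(q^2+m_D^2)},\qquad \int\frac{dq_0}{2\pi}C_T\le\frac{T}{q^2}.
$$

The first bound is integrable over all $\mathbf q$, and the second is integrable at small $q$. At large $q$ we use $\mathrm{Re}\,\Pi_T\ge m_D^2x^2/2$, which follows from Eq. (3.8). Then

$$
\int dq_0\,C_T\le\frac{\pi Tm_D^2}{2q^2}\int_{-1}^1\frac{dx}{q^2(1-x^2)+m_D^2x^2/2}=O(q^{-4}\ln q),
$$

which is integrable.

Finally, for $|x|\le1/2$ we have $\mathrm{Re}\,Q>1/2$, and for $|x|\ge1/2$ we have $|\mathrm{Im}\,Q|\ge\pi/4$. If $|q_0|\le m_D$, the second case requires $q\le2m_D$. Thus $|q^2+m_D^2Q|\ge\mathrm{const}\,(q^2+m_D^2)$ for $|q_0|\le m_D$. Dominated convergence shows that $\int d^3q\,C_L$ is continuous at $q_0=0$.

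## Appendix C. Dependence on the gauge fixing condition

Let $\bar A$ be a gauge transform of $A$ by a stationary field $\chi$ that is jointly Gaussian with $A$, and possibly correlated with it. Assume that $\chi$ and its gradient have finite variance. Let $\hat\varphi$ be the spectrum of $\chi$, and $\bar C$ that of $\bar A$.

For every $\eta>0$, the Cauchy-Schwarz inequality gives $C\le(1+\eta)\bar C+(1+\eta^{-1})\,qq\hat\varphi$. Hence

$$
\bar C+\eta^{-1}qq\hat\varphi\ \ge\ \frac{C_{\rm cut}}{1+\eta}.
$$

At fixed $m_g$, $C_{\rm cut}$ is proportional to $T$. Result 1 therefore applies to the left-hand side with $\gamma/(1+\eta)$ in place of $\gamma$. Combining it with Eq. (2.9), we obtain

$$
\|S_{\bar C}(t)\|\le\exp\left[\frac{2g^2\langle\chi^2\rangle}{\eta}-\frac{\gamma}{1+\eta}\left(t-\frac{\pi}{m_g}\right)\right].
$$

Since $\eta$ is arbitrary, $G_R$ is analytic for $\mathrm{Im}\,p_0>-\gamma$ in every gauge of this class. The prefactor in Eq. (3.1) and the profile (3.3) refer to the Coulomb gauge.
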